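\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title{Asymmetric Multilevel Diversity Coding with Three Descriptions: A Short Proof for All Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asymmetric multilevel diversity (A-MLD) coding with three descriptions, the seven non-empty sets of descriptions are ranked, and the set of rank $l$ must determine the first $l$ of seven independent sources. Mohajer, Tian and Diggavi described the rate region by eleven inequalities, and established achievability by designing codes for its corner points, one regime at a time. We give a short proof of their theorem which covers all orderings and all source entropies at once. Nine of the eleven inequalities are instances of one inequality, indexed by an antichain of decoders. Its necessity follows from two applications of one entropy lemma. For sufficiency, we repeat the first two sources and send the others as three residues of a binary polynomial. The antichain inequality then bounds the dimension of a sum of kernels, and a choice of basis completes the code. No corner point is computed. The same arguments recover the constant-gap approximation of the Gaussian three-description rate region.
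\end{abstract}

\section{Introduction}

A multilevel diversity (MLD) code spreads several sources of unequal importance over a number of descriptions, so that more sources can be recovered when more descriptions survive. In the symmetric problem, the demand of a decoder depends only on how many descriptions it has. Encoding each source separately is then optimal, as shown by Roche, Yeung and Hau \cite{RYH} for three descriptions and by Yeung and Zhang \cite{YZ} in general.

Mohajer, Tian and Diggavi \cite{MTD} introduced the asymmetric (A-MLD) problem, in which the demand depends on which descriptions are present. Their main theorem gives the rate region for three descriptions and seven sources, where separate encoding is no longer enough. Their converse derives five families of inequalities one after another. Their achievability argument divides the eight possible orderings of the decoders into eighteen regimes. For the three regimes of one ordering, it lists ten, twelve and ten corner points and supplies a code for each. The other seven orderings are said to be similar.\footnote{All comparisons are with the arXiv version of \cite{MTD}.}

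We know of no other proof of this theorem, although problems with fewer sources have been studied extensively. Hau \cite{Hau} treated up to three sources and three descriptions, and Li, Weber and Walsh \cite{LWW} solved the instances with up to three sources and four descriptions by computer. For two nested messages on combination networks, Saeedi Bidokhti, Prabhakaran and Diggavi \cite{SPD} obtained capacity results by matching linear pre-encoding with submodularity bounds.

In this paper we prove the full theorem of \cite{MTD} with one code construction. The idea is to keep track of what each decoder fails to see. A decoder of a linear code knows the data up to a kernel. It can be served if this kernel involves only sources that it does not want. After a change of basis, this holds for all decoders provided that, for every $l$, the kernels at levels $l$ and above together span no more dimensions than there are bits in the sources beyond $l$. We bound the dimension of this span by adding up the dimensions of the maximal kernels. Once the first two sources have been sent by repetition, the resulting conditions are precisely the inequalities of the theorem.

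The tools are classical. Adapting the basis of a linear code to a chain of subspaces is the method of Dunning and Robbins \cite{DR} for unequal error protection. Polynomial residue codes go back to Stone \cite{Stone}, and a closely related construction gives universally decodable matrices \cite{GV}. Our converse is a condensed form of the one in \cite{MTD}, and keeps its device of conditioning on the first few sources. It rests on the inequality of Han and Shearer \cite{Han,CGFS}, of which we prove the case needed; submodularity is used in a similar way in the generalized cut-set bounds of \cite{SLC}. The contribution here is the antichain form of the region, and the observation that a dimension count attains all of it. Apart from basic properties of entropy, the proof of the main theorem assumes only Fano's inequality and the lossless source coding theorem.

Section II defines the problems and Section III states the results. The main theorem is proved in Section IV. Section V, which is not needed for that proof, derives the Gaussian multiple description bounds of \cite{MTD} from the same arguments. Section VI is a brief conclusion.

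\section{Notations and Problem Formulation}

Logarithms are binary. The descriptions are $\Gamma_1,\Gamma_2,\Gamma_3$. A \emph{decoder} is a non-empty set $S\subseteq\{1,2,3\}$, and it observes $\Gamma_S=(\Gamma_i:i\in S)$. We abbreviate $\{1,2\}$ to $12$, and so on.

\subsection{Asymmetric Multilevel Diversity Coding}

Let $V_1,\dots,V_7$ be independent memoryless sources on finite alphabets. Put $U_l=(V_1,\dots,V_l)$ and $H_l=H(U_l)$, so that $0=H_0\leq H_1\leq\dots\leq H_7$. A superscript $n$ denotes a block of $n$ samples.

\begin{definition}
An \emph{ordering} is a bijection $\L$ from the decoders to $\{1,\dots,7\}$ such that $\L(1)<\L(2)<\L(3)$, and $\L(S)<\L(T)$ whenever $S\subsetneq T$. We call $\L(S)$ the \emph{level} of $S$. For a non-empty family $\A$ of decoders, we write $\L(\A)=\min_{S\in\A}\L(S)$.
\end{definition}

A code of block length $n$ maps $U_7^n$ to descriptions $\Gamma_i\in\{1,\dots,M_i\}$, and provides each decoder $S$ with an estimate of $U_{\L(S)}^n$ computed from $\Gamma_S$. The triple $(R_1,R_2,R_3)$ is \emph{admissible} if, for every $\e>0$ and all large $n$, some code has $\log M_i\leq n(R_i+\e)$ for all $i$ and error probability below $\e$ at every decoder.

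Each member of the family
\[
\F=\{3,\,12,\,13,\,23,\,123\}
\]
either contains $3$ or strictly contains $2$, so its level exceeds $\L(2)$. Hence in every ordering $\L(1)=1$ and $\L(2)=2$, and the members of $\F$ occupy the levels $3,\dots,7$.

\subsection{Asymmetric Gaussian Multiple-Description Coding}

Here the descriptions are functions of a block $X^n$ of independent standard Gaussian variables. Decoder $S$ computes an estimate $\hat X_S^n$, with distortion $\Delta_S=\frac1n\mathbb{E}\|X^n-\hat X_S^n\|^2$. Given positive targets $\mathbf{D}=(D_S)$, we define \emph{$\mathbf{D}$-admissible} triples as above, with $\Delta_S\leq D_S+\e$ in place of the condition on the error probability.

A decoder may output zero or ignore some of its descriptions. We can therefore assume that $D_S\leq1$, and that $D_T\leq D_S$ for $S\subseteq T$. We also label the descriptions so that $D_1\geq D_2\geq D_3$. Sorting the decoders by decreasing target, with ties broken by increasing size and then lexicographically, gives an ordering $\L$. In this problem the numbers $H_1\leq\dots\leq H_7$ are defined by
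\begin{equation}
H_{\L(S)}=\frac12\log\frac1{D_S}. \label{eq:gaussH}
\end{equation}

\section{The Main Results}

\subsection{The Rate Region of A-MLD Coding}

The following is Theorem 1 of \cite{MTD}, where we have used $\min\{\L(i),\L(j)\}=\min\{i,j\}$ for $i\neq j$.

\begin{theorem}[Mohajer, Tian and Diggavi]\label{thm:mld}
For any ordering $\L$, the triple $(R_1,R_2,R_3)$ is admissible if and only if, whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
R_i&\geq H_{\L(i)},\tag{P1}\label{P1}\\
R_i+R_j&\geq H_{\min\{i,j\}}+H_{\L(ij)},\tag{P2}\label{P2}\\
2R_i+R_j+R_k&\geq H_{\min\{i,j\}}+H_{\min\{i,k\}}+H_{\min\{\L(ij),\L(ik)\}}+H_7,\tag{P3}\label{P3}\\
R_1+R_2+R_3&\geq H_1+H_{\min\{\L(12),\L(3)\}}+H_7,\tag{P4}\label{P4}\\
R_1+R_2+R_3&\geq H_1+\tfrac12H_2+\tfrac12H_{\min\{\L(12),\L(13),\L(23)\}}+H_7.\tag{P5}\label{P5}
\end{align}
\end{theorem}

Both halves of the proof use a more compact form of these conditions. Let
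\[
r_1=R_1-H_1,\qquad r_2=R_2-H_2,\qquad r_3=R_3-H_2
\]
be the rates that remain after $V_1$ is written into every description and $V_2$ into the last two. For $S\in\F$ put $\rho_S=H_2+\sum_{i\in S}r_i$, which is the rate reaching $S$ when repeated copies are counted once. Explicitly,
\[
\rho_3=R_3,\qquad \rho_{ij}=R_i+R_j-H_{\min\{i,j\}},\qquad \rho_{123}=R_1+R_2+R_3-H_1-H_2 .
\]
By an \emph{antichain} we mean a non-empty family $\A\subseteq\F$ in which no member contains another. To each antichain we attach the inequality
\begin{equation}
\sum_{S\in\A}(H_7-\rho_S)\;\leq\;H_7-H_{\L(\A)}. \label{eq:anti}
\end{equation}
There are ten antichains, and substituting the values of $\rho_S$ turns \eqref{eq:anti} into the following.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Antichain & Number & Inequality \eqref{eq:anti}\\
\hline\hline
$\{3\}$ & 1 & \eqref{P1} for $i=3$\\
$\{ij\}$ & 3 & \eqref{P2}\\
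$\{ij,ik\}$ & 3 & \eqref{P3}\\
$\{12,3\}$ & 1 & \eqref{P4}\\
$\{12,13,23\}$ & 1 & \eqref{P5} multiplied by $2$\\
\hline
$\{123\}$ & 1 & $R_1+R_2+R_3\geq H_1+H_2+H_7$\\
\hline
\end{tabular}
\end{center}
The last row is implied by \eqref{P4}. Thus \eqref{P1}--\eqref{P5} hold if and only if $R_1\geq H_1$, $R_2\geq H_2$, and \eqref{eq:anti} holds for every antichain.

\subsection{The Approximate Rate Region of Gaussian $3$-Description Coding}

\begin{theorem}[Mohajer, Tian and Diggavi]\label{thm:md}
Let $H_1,\dots,H_7$ be given by \eqref{eq:gaussH}. Every triple satisfying \eqref{P1}--\eqref{P5} is $\mathbf{D}$-admissible. Conversely, every $\mathbf{D}$-admissible triple satisfies \eqref{P1}--\eqref{P5} with the right-hand sides lowered by $0$, $1$, $3$, $2$ and $9/4$, respectively.
\end{theorem}

This corresponds to Theorems 2 and 3 of \cite{MTD}.\footnote{The last inequality of each of those theorems is printed with the two-description term at twice its weight in \eqref{P5}, and the outer bound has the constant $9/2$. We state the form that comes from \eqref{P5}. It agrees with the distance $9/(4\sqrt3)$ reported in \cite{MTD}.}

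\section{Asymmetric Multilevel Diversity Coding}

Throughout this section $\L$ is an arbitrary ordering.

\subsection{The Converse Proof}

The next lemma says that sets of descriptions which all reveal the same variable must be redundant.

\begin{lemma}\label{lm:entropy}
Let $S_1,\dots,S_m$ be subsets of $T$ with $S_a\cup S_b=T$ for all $a\neq b$. Let $W$ be a random variable with $I(\Gamma_T;W)\leq c$ and $I(\Gamma_{S_a};W)\geq c-\eta$ for all $a$. Then
\[
\sum_{a=1}^m H(\Gamma_{S_a})\geq (m-1)H(\Gamma_T)+c-m\eta .
\]
\end{lemma}

\begin{IEEEproof}
Put $C_a=S_1\cap\dots\cap S_a$. For $a\geq2$ we have $C_{a-1}\cup S_a=T$, so submodularity of entropy gives
\[
H(\Gamma_{C_{a-1}}|W)+H(\Gamma_{S_a}|W)\geq H(\Gamma_T|W)+H(\Gamma_{C_a}|W).
\]
Summing over $a=2,\dots,m$ and dropping $H(\Gamma_{C_m}|W)\geq0$ yields $\sum_aH(\Gamma_{S_a}|W)\geq(m-1)H(\Gamma_T|W)$. The hypotheses give $\sum_aI(\Gamma_{S_a};W)\geq(m-1)I(\Gamma_T;W)+c-m\eta$. Add the two inequalities.
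\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse part of Theorem~\ref{thm:mld}]
Take a sequence of codes with $H(\Gamma_i)\leq nR_i+o(n)$ and vanishing error probability. By Fano's inequality, $I(\Gamma_S;U_l^n)\geq nH_l-o(n)$ whenever $l\leq\L(S)$. In particular,
\begin{equation}
H(\Gamma_S)\geq nH_{\L(S)}-o(n), \label{eq:cut}
\end{equation}
which gives \eqref{P1}. Also $I(\Gamma_T;U_l^n)\leq nH_l$ for all $T$ and $l$. So if $\A$ is a non-empty family of decoders inside $T$, any two of which have union $T$, then Lemma~\ref{lm:entropy} with $W=U_{\L(\A)}^n$ gives
\begin{equation}
\sum_{S\in\A}H(\Gamma_S)\geq(|\A|-1)H(\Gamma_T)+nH_{\L(\A)}-o(n). \label{eq:master}
\end{equation}

We use this twice. First, for $T=ij$ and $\A=\{\{i\},\{j\}\}$, it shows that
\begin{equation}
H(\Gamma_S)\leq n\rho_S+o(n) \label{eq:rho}
\end{equation}
when $S=ij$. The same bound is immediate for $S=3$. Second, let $T=123$ and let $\A\neq\{123\}$ be an antichain. Any two incomparable members of $\F$ have union $123$, so \eqref{eq:master} applies. Bound its left side by \eqref{eq:rho} and $H(\Gamma_T)$ by \eqref{eq:cut}, divide by $n$, and let $n\to\infty$. The result is
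\[
\sum_{S\in\A}\rho_S\geq(|\A|-1)H_7+H_{\L(\A)},
\]
which is \eqref{eq:anti}. This proves \eqref{P2}--\eqref{P5}.
\end{IEEEproof}

\subsection{Achievability}\label{sec:ach}

Fix $\e>0$ and a triple satisfying \eqref{P1}--\eqref{P5}. Then $r_1,r_2,r_3\geq0$, and \eqref{eq:anti} holds for every antichain. By the source coding theorem \cite{CT}, each $V_l^n$ can be recovered with vanishing error probability from a string $B_l$ of
\[
b_l=n(H_l-H_{l-1})+o(n)
\]
bits. It is therefore enough to deliver $B_1,\dots,B_{\L(S)}$ to each decoder $S$.

Let $N=b_3+\dots+b_7$, and let $P$ be the $N$-dimensional space of polynomials over $\mathbb{F}_2$ of degree less than $N$. Put $k_i=2\lceil n(r_i+\e)/2\rceil$. The polynomials
\[
p_1=x^{k_1},\qquad p_2=(x+1)^{k_2},\qquad p_3=(x^2+x+1)^{k_3/2}
\]
are pairwise coprime, and $\deg p_i=k_i$. We shall represent $(B_3,\dots,B_7)$ by a polynomial $f\in P$ and send
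\begin{equation}
\Gamma_1=(B_1,\;f\bmod p_1),\quad \Gamma_2=(B_1,B_2,\;f\bmod p_2),\quad \Gamma_3=(B_1,B_2,\;f\bmod p_3). \label{eq:code}
\end{equation}
Then $\Gamma_i$ has $n(R_i+\e)+o(n)$ bits, and every decoder that needs $B_1$ or $B_2$ receives it directly.

A decoder $S\in\F$ learns $f$ up to an element of the subspace
\[
K_S=\{g\in P:\ p_i\text{ divides }g\text{ for all }i\in S\}.
\]
By coprimality, $K_S$ consists of the multiples of $\prod_{i\in S}p_i$ in $P$, so
\begin{equation}
\dim K_S=\max\Big\{0,\;N-\sum_{i\in S}k_i\Big\}. \label{eq:dimK}
\end{equation}
For $3\leq l\leq7$, let $E_l$ be the sum of the subspaces $K_S$ with $\L(S)\geq l$. Clearly $E_7\subseteq E_6\subseteq\dots\subseteq E_3$.

\begin{lemma}\label{lm:dim}
For all large $n$ and $3\leq l\leq 7$, we have $\dim E_l\leq\sum_{t>l}b_t$.
\end{lemma}

\begin{IEEEproof}
We may assume $E_l\neq0$. Among the sets $S$ with $\L(S)\geq l$ and $K_S\neq0$, those which are minimal under inclusion form an antichain $\A$. Since $K_T\subseteq K_S$ for $S\subseteq T$, we have $E_l=\sum_{S\in\A}K_S$. By \eqref{eq:dimK}, then \eqref{eq:anti} and $\L(\A)\geq l$,
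\begin{align*}
\dim E_l\leq\sum_{S\in\A}\Big(N-\sum_{i\in S}k_i\Big)
&\leq n\sum_{S\in\A}(H_7-\rho_S-\e)+o(n)\\
&\leq n(H_7-H_l-\e)+o(n).
\end{align*}
The claim follows because $\sum_{t>l}b_t=n(H_7-H_l)+o(n)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the achievability part of Theorem~\ref{thm:mld}]
Choose a basis of $E_7$, and extend it successively to bases of $E_6,\dots,E_3$ and $P$. Let $f$ be the polynomial whose coordinates in this ordered basis are the bits of
\[
(B_7,B_6,B_5,B_4,B_3),
\]
and send \eqref{eq:code}. The space $E_l$ is spanned by the first $\dim E_l$ basis vectors. By Lemma~\ref{lm:dim}, these all carry bits of strings $B_t$ with $t>l$.

A decoder $S$ of level $l\geq3$ picks any $g\in P$ having the residues that it received. Then $g-f\in K_S\subseteq E_l$, so $g$ and $f$ agree in the coordinates that carry $B_3,\dots,B_l$, and the decoder reads these strings from $g$. As $\e$ was arbitrary, the triple is admissible. This completes the proof of Theorem~\ref{thm:mld}.
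\end{IEEEproof}

\begin{remark}
The choice of basis is where the sources get mixed. Suppose that $\L(3)=3$, that $B_3=(u_0,u_1)$ and $B_4=(v_0,v_1)$, and that the other strings are empty. With $k_1=k_2=k_3=2$, the only non-zero kernel is $K_3$, and we can take $f=(v_0+v_1x)p_3+u_0+u_1x$. This gives
\[
\Gamma_1=(u_0+v_0,\;u_1+v_0+v_1),\qquad \Gamma_2=(u_0+v_1,\;u_1+v_0),\qquad \Gamma_3=(u_0,u_1).
\]
The code uses six bits, whereas separate encoding needs four for $B_3$ and three for $B_4$. Savings of this kind are obtained in \cite{MTD} by adding selected pieces of the sources at each corner point.
\end{remark}

\section{Asymmetric Multiple Description Coding}

We use two standard facts about the Gaussian source. The first is the rate-distortion bound \cite{CT}: a message from which $X^n$ can be estimated with distortion $\Delta$ has entropy at least $\frac n2\log\frac1\Delta$. The second is successive refinability \cite{EC}: $X^n$ can be encoded into strings $B_1,\dots,B_7$, of fixed lengths $n(H_l-H_{l-1})+o(n)$, so that $B_1,\dots,B_l$ yield distortion at most $2^{-2H_l}+o(1)$ for every $l$.

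\subsection{Proof of the Outer Bound in Theorem~\ref{thm:md}}

Take codes with $H(\Gamma_i)\leq nR_i+o(n)$ and $\Delta_S\leq D_S+o(1)$. The rate-distortion bound gives \eqref{eq:cut}, and hence \eqref{P1}, with no loss.

Following Ozarow \cite{Oz} and \cite{TMD,MTD}, we replace $U_l^n$ by a noisy copy of the source. Let $d=2^{-2H_l}$ and $W=X^n+Z^n$, where $Z^n$ is independent of $X^n$ and has independent $\mathcal{N}(0,d)$ entries. Put $c=I(X^n;W)=\frac n2\log(1+1/d)$, so that $c\geq nH_l$. The descriptions are functions of $X^n$, so for every $S$,
\[
0\leq c-I(\Gamma_S;W)=h(W|\Gamma_S)-h(Z^n)\leq h(W-\hat X_S^n)-h(Z^n)\leq\frac n2\log\Big(1+\frac{\Delta_S}{d}\Big).
\]
The last step holds because $\mathbb{E}\|W-\hat X_S^n\|^2=n(\Delta_S+d)$ and a white Gaussian vector maximizes differential entropy for a given second moment. If $\L(S)\geq l$, then $D_S\leq d$ and the right side is at most $n/2+o(n)$.

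Lemma~\ref{lm:entropy} now gives \eqref{eq:master} with an additional loss of $n|\A|/2$. Its first application becomes $H(\Gamma_{ij})\leq n(\rho_{ij}+1)+o(n)$, which together with \eqref{eq:cut} gives \eqref{P2} with a loss of $1$. Its second application, to an antichain $\A\neq\{123\}$ that contains $q$ two-element sets, gives \eqref{eq:anti} with a loss of $q+|\A|/2$. This equals $3$ for \eqref{P3}, $2$ for \eqref{P4}, and $9/2$ for twice \eqref{P5}. \hfill\IEEEQED

\subsection{Proof of the Inner Bound in Theorem~\ref{thm:md}}

As in \cite{MTD}, we send successive refinement layers through an A-MLD code. The code of Section~\ref{sec:ach} delivers arbitrary strings $B_l$ of the stated lengths without error. Applied to the refinement layers, it gives $B_1,\dots,B_{\L(S)}$ to decoder $S$, whose distortion is then at most $D_S+o(1)$. \hfill\IEEEQED

\section{Conclusion}

The three-description A-MLD region is governed by the antichain inequality \eqref{eq:anti}, which is an entropy inequality in the converse and a dimension count in the code. The two agree because, once decoders $1$ and $2$ have been served by repetition, any two of the remaining decoders are either nested or together hold all the descriptions. This property fails for the A-MLD problem with four or more descriptions, which the present argument does not settle.

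\end{document}
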